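# Central loxodromics on products of hyperbolic graphs, by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Button proved that a central loxodromic element of a group acting on a finite product of locally finite hyperbolic graphs has infinite order in the abelianisation. He deduced that mapping class groups of genus at least 3, and $\mathrm{Aut}(F_n)$ and $\mathrm{Out}(F_n)$ for $n\ge4$, have no purely loxodromic action on such a product. We give an elementary proof in which hyperbolicity enters only through two applications of the four-point inequality. It uses no Morse lemma, boundary or quasimorphism, no general de Rham theorem, and no presentation of a centraliser. We also recover Button's theorems on abelian and soluble subgroups.

## 1. Introduction

All graphs are connected and **locally finite**, have at least one edge, and carry the path metric with unit edges. Products carry the $\ell^2$ metric. A graph is *hyperbolic* if there is $\delta\ge0$ such that for all points $x,y,u,v$,
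$$d(x,y)+d(u,v)\le\max\{d(x,u)+d(y,v),\ d(x,v)+d(y,u)\}+\delta. \tag{H}$$
This is one of the standard equivalent definitions [BH, III.H.1].

The *translation length* of an isometry $g$ is $\tau(g)=\lim_n d(x,g^nx)/n$. It is independent of $x$, invariant under conjugation and at most $d(x,gx)$. It satisfies $\tau(g^n)=|n|\tau(g)$. We call $g$ *loxodromic* if $\tau(g)>0$, and *elliptic* if its orbits are bounded. An action is *purely loxodromic* if every element of infinite order is loxodromic.

Throughout, $P$ denotes a finite product of hyperbolic graphs. Actions on $P$ are by arbitrary isometries unless stated otherwise. They need not be proper or preserve the factors.

The main result of Button's paper [B1] consists of the following structure theorem and its application.

**Theorem 1.** *Let $G$ act on $P$, and let $z\in G$ be central and loxodromic. Then there is a homomorphism $\varphi:G\to\mathbb R$ with $\varphi(z)\ne0$. In particular, $z$ has infinite order in the abelianisation of $G$.*

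**Theorem 2.** *Let $(G,g)$ be one of the following.*

- *(a) $G$ is the mapping class group of a connected orientable surface $\Sigma$ of finite type, and $g$ is the Dehn twist about a curve whose complement has a component of genus at least 2. If $\Sigma$ has genus at least 3, this includes every Dehn twist.*
- *(b) $G$ is $\mathrm{Aut}(F_n)$ or $\mathrm{Out}(F_n)$ with $n\ge4$, and $g$ is a Nielsen automorphism.*

*If a finite-index subgroup $H\le G$ acts on $P$, then no power of $g$ lying in $H$ is loxodromic.*

Hence the following groups have no purely loxodromic action on any $P$, because each contains such a $g$ of infinite order:

- mapping class groups of genus at least 3;
- mapping class groups of genus 2 with a boundary component or at least two punctures;
- $\mathrm{Aut}(F_n)$ and $\mathrm{Out}(F_n)$ for $n\ge4$.

In genus 2, [B1, Corollary 8.2] is worded for all Dehn twists. The restriction in (a) is necessary, as we show at the end of §4.

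### Previous proofs

Button's argument has three substantial inputs.

1. **One factor.** He uses the boundary and the Morse lemma to show that the vertices minimally displaced by $z$ form finitely many $\langle z\rangle$-orbits.
2. **Products.** He reduces to one factor using the de Rham theorem of Foertsch and Lytchak for geodesic spaces of finite affine rank [FL].
3. **Centralisers.** For Dehn twists he uses unit tangent bundles of surfaces, or alternatively Bridson's calculation [Br]. For Nielsen automorphisms he uses the abelianisation of the centraliser, which Rodenhausen and Wade [RW] compute from a presentation.

The shortest alternative I know replaces the first input by a theorem of Caprace, Cornulier, Monod and Tessera [CCMT, Lemma 3.8 and Corollary 3.9]. On a proper hyperbolic space, the Busemann quasimorphism of a boundary stabiliser is a homomorphism, and it is nonzero exactly on the loxodromic elements. This is the tool used in recent work of Cui and Wan on product actions [CW]. Button later obtained an integer-valued version for lineal actions with a locally finite orbit [B2, Theorem 4.2]. These results apply to more spaces than ours, but they rest on boundary theory and leave the other two inputs in place.

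### What is new

The theorems are Button's. The contribution is a proof that replaces all three inputs by short direct arguments.

1. The Morse lemma and the Busemann theory are replaced by a division lemma, whose proof is two inequalities (Lemma 3).
2. The de Rham theorem is replaced by an inspection of the points where $P$ is not locally Euclidean (Lemma 5).
3. The Rodenhausen–Wade presentation is replaced by two identities that can be checked on a basis. For Dehn twists, one lantern relation suffices.

Several ingredients are standard. The sum in Proposition 4 is the classical transfer, in the form used in [B1, Theorem 8.3]. The Euclidean case of Theorem 1 is well known (compare [BH, II.6.12]). The lantern argument goes back to Harer (see [FM, §5.1]), and Bridson [Br] used the resulting homology calculations to constrain actions through centralisers.

Apart from Baire's theorem, the proofs of Theorems 1 and 2 quote only three textbook facts: the description of geodesics in a product, the change of coordinates principle for surfaces, and the lantern relation. Section 5 derives the other structure theorems of [B1].

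## 2. Division with remainder

Let $\Gamma$ be a graph satisfying (H), and fix a vertex $o$. For an automorphism $g$, put $|g|=d(o,go)$. This is a nonnegative integer. We have $|g^{-1}|=|g|$ and $d(go,ho)=|g^{-1}h|$.

**Lemma 3.** *Suppose $|z^2|>|z|+2\delta$. Then every automorphism $h$ commuting with $z$ can be written as $h=z^qr$ with $q\in\mathbb Z$ and $|r|<|z|$.*

*Proof.* Choose $r\in\langle z\rangle h$ with $|r|$ least. Apply (H) to $(o,ro,zo,z^{-1}o)$ and to $(o,zro,zo,ro)$. Since $r$ commutes with $z$, we get
$$|r|+|z^2|\le |z|+\max\{|zr|,|z^{-1}r|\}+\delta, \tag{1}$$
$$|zr|+|z^{-1}r|\le 2\max\{|z|,|r|\}+\delta. \tag{2}$$
By (1), one of $|zr|$ and $|z^{-1}r|$ exceeds $|r|+\delta$. By minimality, the other is at least $|r|$. So (2) gives $|r|<\max\{|z|,|r|\}$, which means $|r|<|z|$. ∎

The hypothesis of the lemma is the classical test for loxodromy, and (1) is the usual estimate behind that test [CDP, Chapter 9]. The point is to combine it with the parallelogram inequality (2).

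**Proposition 4.** *Let $G$ act by automorphisms on a finite disjoint union $X$ of hyperbolic graphs. Suppose that a central element $z$ preserves a component $\Gamma$ and is loxodromic on it. Then there is a homomorphism $\varphi:G\to\mathbb Z$ with $\varphi(z)>0$.*

*Proof.* Fix a vertex $o\in\Gamma$. If $|z^{2^{j+1}}|\le|z^{2^j}|+2\delta$ for all $j\ge0$, then $|z^{2^j}|\le|z|+2\delta j$, and so $\tau(z)=0$. After replacing $z$ by a positive power, we may therefore assume that $|z^2|>|z|+2\delta$.

Let $G_\Gamma$ be the stabiliser of $\Gamma$, which has finite index. By Lemma 3, every $\langle z\rangle$-orbit in $G_\Gamma o$ contains one of the finitely many vertices within distance $|z|$ of $o$. Since $z$ is central, $G$ permutes the $\langle z\rangle$-orbits. So $Go$, being a finite union of translates of $G_\Gamma o$, consists of finitely many such orbits. Choose representatives $x_1,\dots,x_k$.

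These orbits are free, because $z^ngo=go$ implies $z^no=o$ and hence $n=0$. Each $h\in G$ therefore determines unique integers $n_j(h)$ and a permutation $\pi_h$ with
$$hx_j=z^{n_j(h)}x_{\pi_h(j)}.$$
Centrality gives $n_j(gh)=n_{\pi_h(j)}(g)+n_j(h)$. Thus $\varphi(h)=\sum_j n_j(h)$ is a homomorphism, and $\varphi(z)=k>0$. ∎

## 3. Proof of Theorem 1

Call a vertex *singular* if its degree is not 2. A graph with no singular vertex is a line or a circle. So we can write
$$P=\Gamma_0\times\Gamma_1\times\dots\times\Gamma_s\times T,$$
where $\Gamma_0$ is a Euclidean space, $T$ is a product of circles, and each of the graphs $\Gamma_1,\dots,\Gamma_s$ has a singular vertex. Either of $\Gamma_0$ and $T$ may be a point.

We use the fact that a path in a product is a constant-speed geodesic if and only if each of its coordinates is one, with speed zero allowed [BH, I.5.3].

**Lemma 5.** *For each isometry $f$ of $P$ there are a permutation $\sigma$ of $\{0,\dots,s\}$ fixing $0$, and isometries $f_i:\Gamma_i\to\Gamma_{\sigma(i)}$, such that*
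$$(fx)_{\sigma(i)}=f_i(x_i)\qquad\text{for all }x\in P.$$
*For $i\ge1$, the map $f_i$ is a graph isomorphism.*

*Proof.* A *wall of type $i\ge1$* is a set $\{x:x_i=v\}$, where $v$ is a singular vertex of $\Gamma_i$. An *$i$-fibre* is a copy of $\Gamma_i$ obtained by fixing all the other coordinates.

*The map $f$ permutes the walls.* A point on no wall has a neighbourhood isometric to an open Euclidean box. A point on a wall has no such neighbourhood, since a geodesic arriving there along the $i$-fibre either branches or cannot be continued. So $f$ preserves the union of the walls.

There are countably many walls, and they are closed. By Baire's theorem, each wall $W$ contains a nonempty relatively open set $U$ that $f$ maps into a single wall $W'$. Join a point of $U$ to any other point of $W$ by a geodesic in $W$. The image geodesic starts with a segment in $W'$, so the coordinate defining $W'$ has speed zero throughout. Hence $fW\subseteq W'$. The same applies to $f^{-1}$, and no wall contains another, so $fW=W'$.

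Distinct walls are disjoint exactly when they have the same type. So $f$ permutes the types, and this defines $\sigma$.

*The map $f$ sends $i$-fibres onto $\sigma(i)$-fibres.* For $i\ge1$, the $i$-fibres are the preimages of points under nearest-point projection to any wall of type $i$. The $0$-fibre through $x$ consists of $x$ and the geodesic lines through $x$ that stay at bounded distance from each wall. This holds because every coordinate of a geodesic line is either constant or unbounded. Both descriptions are respected by $f$.

Now let $f_i$ be the restriction of $f$ to one $i$-fibre $F$. Nearest-point projection onto $F\cong\Gamma_i$ is the map $x\mapsto x_i$, and $f$ intertwines it with nearest-point projection onto $fF$. This gives the formula.

Finally, for $i\ge1$ the map $f_i$ preserves singular vertices. So it preserves all vertices, which are the points at integer distance from a singular one. ∎

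*Proof of Theorem 1.* By Lemma 5, $G$ acts by isometries on $\Gamma_0$ and by automorphisms on $\Gamma_1\sqcup\dots\sqcup\Gamma_s$. Replace $z$ by a positive power whose permutation $\sigma$ is trivial. Since $T$ is bounded, $\tau(z)^2=\sum_{i=0}^s\tau(z_i)^2$. So some $z_i$ is loxodromic. If $i\ge1$, apply Proposition 4.

If $i=0$, work in the Euclidean space $\Gamma_0$, and write $h(x)=A_hx+h(0)$ with $A_h$ orthogonal. Along some subsequence, $z^n(0)/n$ converges to a vector $u$ of length $\tau(z_0)>0$. Along the same subsequence, $z^n(x)/n\to u$ for every $x$. So for all $h\in G$,
$$A_hu=\lim hz^n(0)/n=\lim z^n(h(0))/n=u.$$
Put $\varphi(h)=\langle h(0),u\rangle$. Then
$$\varphi(gh)=\langle A_gh(0)+g(0),u\rangle=\varphi(h)+\varphi(g),$$
and $\varphi(z)=\lim\varphi(z^n)/n=\|u\|^2>0$. ∎

## 4. Proof of Theorem 2

We first reduce to the case $H=G$ by inducing the action. The maps $F:G\to P$ satisfying $F(hx)=hF(x)$ for all $h\in H$ form a copy of $P^{[G:H]}$. The group $G$ acts on it isometrically by $(aF)(x)=F(xa)$. Evaluation at $1$ is $H$-equivariant and 1-Lipschitz. So an element of $H$ that is loxodromic on $P$ is also loxodromic on $P^{[G:H]}$.

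An action of $\mathrm{Out}(F_n)$ gives an action of $\mathrm{Aut}(F_n)$, so in case (b) we need only consider $\mathrm{Aut}(F_n)$.

Let $C$ be the centraliser of $g$. By Theorem 1, it now suffices to show that every homomorphism $\varphi:C\to\mathbb R$ vanishes on $g$.

### Dehn twists

Let $g=T_\gamma$. Remove an open annulus supporting $g$, and let $Y$ be a remaining component of genus at least 2. Mapping classes supported in $Y$ lie in $C$.

Decompose $Y$ into a four-holed sphere, with boundary curves $\gamma,b_1,b_2,b_3$ up to isotopy, and a connected surface attached along $b_1,b_2,b_3$. This is possible because such a gluing adds two to the genus. The lantern relation [FM, Proposition 5.1] reads
$$T_\gamma T_{b_1}T_{b_2}T_{b_3}=T_{c_1}T_{c_2}T_{c_3},$$
where each $c_j$ separates the four boundary curves into two pairs.

Each of these pairs contains some $b_i$, so all six curves $b_j,c_j$ are nonseparating in $Y$. Any two nonseparating curves in $Y$ are related by a homeomorphism fixing $\partial Y$ pointwise [FM, §1.3]. The six twists are therefore conjugate in $C$, and $\varphi$ takes the same value $t$ on them. The relation gives $\varphi(g)+3t=3t$, so $\varphi(g)=0$.

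### Nielsen automorphisms

Fix a basis of $F_n$. For a basis element $x$ and a word $w$ not involving $x$, define automorphisms
$$L_x(w):x\mapsto w^{-1}x,\qquad R_x(w):x\mapsto xw,$$
each fixing the other basis elements. Let $I(w)$ be the inner automorphism $v\mapsto w^{-1}vw$.

After a change of basis, $g=R_a(b)$ for distinct basis elements $a,b$. Evaluating on the basis gives
$$I(b)=\prod_{x\ne b}L_x(b)R_x(b). \tag{3}$$
The element $g$ occurs exactly once in (3). We show that every other term, including the left side, lies in $\ker\varphi$.

Such a term is $\alpha(b)$, where $\alpha$ is $I$, or $L_x$ with $x\ne b$, or $R_x$ with $x\ne a,b$. Since $n\ge4$, there is a basis element $y$ different from $a$, $b$ and (if present) $x$. Put $\theta=R_y(b)$. Evaluating on the basis shows that $\theta$ and all $\alpha(w)$ with $w\in\langle b,y\rangle$ commute with $g$, and that
$$\theta\,\alpha(y)\,\theta^{-1}=\alpha(yb). \tag{4}$$
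The right side is the product of $\alpha(y)$ and $\alpha(b)$ in some order. Applying $\varphi$ to (4) gives $\varphi(\alpha(b))=0$. Now (3) gives $\varphi(g)=0$. ∎

This completes the proof of the main result.

**Remark (genus 2).** Suppose that $\Sigma$ has genus 2 and that no component of $\Sigma\smallsetminus\gamma$ has genus 2. Then $\gamma$ remains essential when the punctures and boundary components are filled in. The Birman–Hilden map [FM, §9.4] sends $T_\gamma^2$ to a nonzero power of a twist on the six-punctured sphere, about a curve with at least two punctures on each side. Forgetting two suitable punctures sends this to a nontrivial element of $\mathrm{PMod}(S_{0,4})\cong F_2$.

So a finite-index subgroup of the mapping class group of $\Sigma$ acts on the 4-valent tree with $T_\gamma^2$ loxodromic. In the induced action on a product of trees, $T_\gamma$ is loxodromic. Theorem 2(a) thus covers exactly the genus 2 twists for which the conclusion is true.

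## 5. The other structure theorems

### One graph

The next statement contains [B1, Theorem 6.4 and Corollary 8.5]. To obtain the former, restrict $\varphi/\varphi(z)$ to the finite-index normal subgroup $\varphi^{-1}(\varphi(z)\mathbb Z)$.

**Proposition 6.** *If $X=\Gamma$ in Proposition 4, then the homomorphism constructed there satisfies $\tau(h)=c\,|\varphi(h)|$ for all $h\in G$, for some constant $c>0$. Its kernel is the set of elliptic elements. In particular, every element of $G$ is elliptic or loxodromic.*

*Proof.* Keep the notation of that proof. Since $\pi_h$ has finite order, $h^po=z^qo$ for some $p>0$ and $q\in\mathbb Z$. Then $h^{pn}o=z^{qn}o$ for all $n$, so $p\,\tau(h)=|q|\,\tau(z)$.

The element $z^{-q}h^p$ fixes $o$. By local finiteness, a positive power of it fixes every $x_j$, so it lies in $\ker\varphi$. Thus $p\,\varphi(h)=qk$, and we may take $c=\tau(z)/k$. If $\varphi(h)=0$, then $q=0$ and $h^po=o$, so $h$ is elliptic. ∎

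### Abelian and soluble subgroups

**Theorem 7** ([B1, §7]). *Let $G$ act purely loxodromically on a product $P$ of $m$ hyperbolic graphs, by automorphisms of the product cube complex.*

1. *Every abelian subgroup, modulo its torsion, is free abelian of rank at most $m$.*
2. *If $G$ is finitely generated, then its finitely generated abelian subgroups are undistorted.*
3. *Every virtually soluble, virtually torsion-free subgroup is finitely generated and virtually abelian.*

*Proof.* For automorphisms, the proof of Lemma 5 applies with every vertex of every factor declared singular. Indeed, the union of the walls is then the $(m-1)$-skeleton, which is invariant. So a finite-index subgroup $G_0$ acts coordinatewise by graph automorphisms.

Let $A\le G_0$ be abelian. Apply Proposition 6 to each factor on which $A$ has a loxodromic element, and take $\varphi_i=0$ on the other factors. This gives a homomorphism $\Phi=(\varphi_1,\dots,\varphi_m):A\to\mathbb Z^m$ and constants $c_i>0$ with
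$$\tau(a)^2=\sum_i c_i^2\,\varphi_i(a)^2. \tag{5}$$
Since the action is purely loxodromic, $\ker\Phi$ is the torsion subgroup of $A$.

(1) Any abelian subgroup of $G$, modulo its torsion, is torsion-free and has a finite-index subgroup that embeds in $\mathbb Z^m$. The claim follows.

(2) Passing to a finite-index subgroup of $A$, we may assume that $A\le G_0$ and that $A$ is torsion-free. Then $\Phi$ is injective. Fix $x\in P$, write $\ell_A$ and $\ell_G$ for word lengths, and let $\lesssim$ denote inequality up to a multiplicative constant. By (5),
$$\ell_A(a)\lesssim\|\Phi(a)\|\lesssim\tau(a)\le d(x,ax)\lesssim\ell_G(a).$$

(3) Consider the finite-index subgroups of the given group that are soluble, torsion-free and contained in $G_0$. Choose one, $H$, of least derived length $e$. Suppose $e\ge2$, and let $A=H^{(e-1)}$, an abelian normal subgroup of $H$.

Since $\Phi$ is injective, $A$ is finitely generated. By (5), it has only finitely many elements of each translation length. So each generator of $A$ has finitely many $H$-conjugates, and the centraliser $K$ of $A$ in $H$ has finite index.

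An element of $K^{(e-1)}\le A\cap[K,K]$ is central in $K$ and trivial in the abelianisation of $K$. By Theorem 1 it is not loxodromic, so it is the identity. This contradicts the choice of $e$. Hence $H$ is abelian, and it is finitely generated by part 1. ∎

### Quasitrees and bounded valence

For the last corollary only, we quote the same two results as Button.

- Every isometry of a quasitree is elliptic or loxodromic [M, §3].
- A group acting uniformly properly on a hyperbolic space with unbounded orbits contains a loxodromic element (Ivanov–Olshanskii; see [O, Lemma 3.4]). Here *uniformly properly* means that $\sup_x\#\{g:d(x,gx)\le R\}<\infty$ for each $R$.

**Corollary 8** ([B1, §9]). *Suppose each factor of $P$ is a quasitree or has bounded valence. Then the powers of $g$ in Theorem 2 are elliptic. So the groups listed after Theorem 2 have no proper action on $P$.*

*Proof.* Pass to a further power whose permutation in Lemma 5 is trivial. By Theorem 2, it has translation length zero on every $\Gamma_i$. It is therefore elliptic on the Euclidean factor [BH, II.6.5] and on each quasitree.

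If it had unbounded orbits on a factor of bounded valence, the cyclic group it generates would act freely on the vertices, and hence uniformly properly. That group would then contain a loxodromic element, a contradiction. Finally, $T$ is bounded. ∎

In particular, for genus at least 3, the quasitrees in the proper product actions of mapping class groups constructed by Bestvina, Bromberg and Fujiwara [BBF] cannot all be locally finite.
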